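\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^{n+1}}
\newcommand{\h}{\mathcal{H}^n}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\pas}{\partial^*}
\newcommand{\pw}{P_{\rm wet}}
\newcommand{\ps}{P^*_{\rm wet}}
\newcommand{\Id}{{\rm Id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short existence proof for wet isoperimetric clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a wet foam, air chambers of given volumes are kept apart from each other and from the exterior by a given amount of liquid. Wellington proved that the infimum of the area among such foams is attained by a generalized minimizer, whose collapsed liquid films are counted twice. We give a short proof of this theorem, in every dimension and for all volumes, from textbook facts about sets of finite perimeter. The key tool is an explicit diffeomorphism which corrects all the volumes by solving a linear system, at a cost that does not depend on the shape of the cluster. We also recover the relaxed problem, the limits of minimizing sequences, and the dry limit.
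\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Almgren's model of a foam \cite{Alm}, presented in \cite[Part IV]{Mag}, treats the soap films as surfaces with no thickness. The model of Wellington \cite{Wel} gives the soap a volume of its own and asks it to separate the bubbles. Both are phrased in terms of clusters. Let $n\ge1$. An {\bf $M$-cluster} is a family $\E=\{\E(h)\}_{h=1}^M$ of subsets of $\rn$ of finite perimeter and finite volume, pairwise disjoint up to null sets. Its {\bf exterior} and its {\bf volume} are
\[
\E(0)=\rn\setminus\bigcup_{h=1}^M\E(h),\qquad |\E|=\big(|\E(1)|,\dots,|\E(M)|\big).
\]
We allow null chambers unless the volumes are prescribed. We write $\E_k\to\E$ if $|\E_k(h)\Delta\E(h)|\to0$ for every $h$, and $\E\subset B_R$ if $\E(h)\subset B_R$ for every $h\ge1$.

A {\bf wet $N$-cluster} is an $(N+1)$-cluster, with air chambers $\E(1),\dots,\E(N)$ and liquid chamber $\E(N+1)$, such that
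\[
\h\big(\pas\E(h)\setminus\pas\E(N+1)\big)=0,\qquad 1\le h\le N.
\]
Its energy is $\pw(\E)=P(\E(N+1))$. For $v\in(0,\infty)^N$ and $\e>0$, the {\bf wet isoperimetric problem} is
\[
\psi_\e(v)=\inf\big\{\pw(\E):\E\text{ is a wet $N$-cluster},\ |\E|=(v,\e)\big\}.
\]
The direct method meets two obstacles. Parts of a minimizing sequence may drift to infinity, and a layer of liquid may become so thin that the limit is no longer wet. The main theorem of \cite{Wel} says that the infimum is nevertheless attained, once collapsed layers are admitted and counted twice. The purpose of this paper is to prove that theorem in an elementary way.

\subsection{Main results}
To any $(N+1)$-cluster $\E$ we attach the measure
\begin{equation}\label{mu}
\mu_\E=\h\llcorner\pas\E(N+1)+2\sum_{0\le i<j\le N}\h\llcorner\big(\pas\E(i)\cap\pas\E(j)\big).
\end{equation}
Its mass $\ps(\E)=\mu_\E(\rn)$ is the {\bf relaxed wet perimeter}. Throughout, $n,N\ge1$ and $v\in(0,\infty)^N$ are arbitrary. The following is \cite[Theorem 1.1]{Wel}.

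\begin{theorem}\label{existence}
For every $\e>0$ there is a bounded $(N+1)$-cluster $\E$ with
\[
|\E|=(v,\e),\qquad \ps(\E)=\psi_\e(v).
\]
\end{theorem}

We prove it together with \cite[Theorem 1.2]{Wel}, which concerns the {\bf relaxed problem}
\[
\varphi_\e(v)=\inf\big\{\ps(\E):\E\text{ is an $(N+1)$-cluster},\ |\E|=(v,\e)\big\}.
\]

\begin{theorem}\label{relaxation}
For every $\e>0$ we have $\varphi_\e(v)=\psi_\e(v)$.
\end{theorem}

In \cite{Wel} the cluster of Theorem \ref{existence} is produced as the limit of a minimizing sequence, and the limit of the surface measures is identified along the way. Our proof gives this information as well.

\begin{theorem}\label{limits}
Let $\e>0$. An $(N+1)$-cluster $\E$ is a minimizer for $\varphi_\e(v)$ if and only if $\E_k\to\E$ for some minimizing sequence $\{\E_k\}$ for $\psi_\e(v)$. Along every such sequence,
\[
\h\llcorner\pas\E_k(N+1)\stackrel{*}{\rightharpoonup}\mu_\E.
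\]
\end{theorem}

When $\e=0$, the number $\varphi_0(v)$ is twice the least perimeter of a classical $N$-cluster of volume $v$. A few more lines give \cite[Theorem 1.4]{Wel}.

\begin{theorem}\label{dry}
We have $\varphi_\e(v)\to\varphi_0(v)$ as $\e\to0^+$.
\end{theorem}

The regularity of generalized minimizers \cite[Theorem 1.3]{Wel} is a separate result, which we do not revisit.

The proof of Theorem \ref{existence} in \cite{Wel} adapts the method of King, Maggi and Stuvard \cite{KMS}. It obtains compactness from Almgren's nucleation, truncation and volume-fixing lemmas, and then computes the density of the limit measure by means of cup, cone and slab competitors, a monotonicity formula and Preiss' theorem. Theorem \ref{relaxation} is proved there by an infinite covering construction of Novack \cite{Nov24}. Two other works are close to ours. In the plane, Novack \cite{Nov23} proves existence and regularity for the relaxed energy under an upper bound on the liquid area, and notes that regularity allows one to separate the chambers of a minimizer; see also \cite{BM}. For classical clusters, Novaga, Paolini, Stepanov and Tortorelli \cite{NPST} use concentration compactness to obtain minimizers spread over countably many copies of the space. A further argument is then needed to return to a single copy.

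We start from the identity $\ps(\E)=\sum_{h=0}^NP(\E(h))$, recorded in \cite{Wel}, which shows that $\ps$ is lower semicontinuous. We then use three competitors. A \emph{stretched} competitor corrects small volume errors at a linear cost. A \emph{confined} competitor lies in a fixed ball, and saves more energy than is needed to restore the volume it has lost. A \emph{smoothed} competitor is wet and has almost the same relaxed energy as the original cluster. The first two solve the relaxed problem, and the third shows that its value is $\psi_\e(v)$. No limit measure has to be analyzed.

The constants in Almgren's volume-fixing lemma depend on a reference cluster, which must first be extracted from the minimizing sequence by nucleation. The constants in Lemma \ref{stretch} depend only on the volumes and on a perimeter bound. This is why we need neither nucleation nor concentration compactness. We are not aware of an earlier appearance of that lemma, although prescribing a Jacobian by a triangular map goes back to Knothe \cite{Kno} and Moser \cite{Mos}. The other ideas are borrowed. Minimizing among subsets to obtain a bounded competitor is the subsolution method of Bucur \cite{Buc} and Bucur and Mazzoleni \cite{BuM}. The differential inequality and the translation of pieces in Lemma \ref{confine} are classical, and both occur in Almgren's proof. Trading a volume constraint for a penalty is also standard; see for example \cite{EF}. Lemma \ref{smooth} is the usual smooth approximation of sets of finite perimeter \cite[Theorem 13.8]{Mag}, carried out for all chambers at one level above $1/2$.

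\section{Stretched, confined and smoothed competitors}\label{sec:competitors}

We first list the facts that we take from the literature. Each of the remaining subsections constructs one competitor.

\subsection{Preliminary results}
Fix a smooth probability density $\rho$ with compact support in $B_1$, and let $\rho_\delta(x)=\delta^{-n-1}\rho(x/\delta)$. Below, $E\subset\rn$ is a set of finite perimeter.

\begin{enumerate}[label={\rm(P\arabic*)},leftmargin=*,itemsep=2pt]
\item\label{cpt} The perimeter in an open set is lower semicontinuous under $L^1_{\rm loc}$ convergence. A sequence of sets with bounded perimeters has a subsequence converging in $L^1_{\rm loc}$ \cite[Chapter 12]{Mag}.
\item\label{iso} If $|E|<\infty$, then $P(E)\ge|E|^{n/(n+1)}$ \cite[Theorem 14.1]{Mag}.
\item\label{moll} The function $u=1_E*\rho_\delta$ satisfies
\[
\|u-1_E\|_{L^1}\le\delta P(E),\qquad \int_0^1P(\{u>t\})\,dt=\int_{\rn}|\nabla u|\le P(E);
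\]
see \cite[Chapter 3]{AFP} and \cite[Chapter 13]{Mag}.
\item\label{cut} For every $x$ and almost every $r>0$,
\[
P(E\cap B_r(x))+P(E\setminus B_r(x))=P(E)+2\h(E\cap\pa B_r(x));
\]
see \cite[Theorem 16.3]{Mag}.
\item\label{diffeo} If $f$ is a smooth bi-Lipschitz diffeomorphism of $\rn$, then $P(f(E))\le{\rm Lip}(f)^nP(E)$ \cite[Proposition 17.1]{Mag}.
\item\label{part} If $\E$ is an $M$-cluster and $0\le i\le M$, then up to $\h$-null sets $\pas\E(i)$ is the disjoint union of the interfaces $\pas\E(i)\cap\pas\E(j)$, $j\in\{0,\dots,M\}\setminus\{i\}$ \cite[Theorem 4.17]{AFP}.
\end{enumerate}

By \ref{part} and \eqref{mu}, every $(N+1)$-cluster satisfies
\begin{equation}\label{sum}
\mu_\E=\sum_{h=0}^N\h\llcorner\pas\E(h),\qquad \ps(\E)=\sum_{h=0}^NP(\E(h))\ge P(\E(N+1)).
\end{equation}
Thus $\ps$ is lower semicontinuous and bounds the perimeter of every chamber. If $\E$ is wet and $1\le j\le N$, the interface with the liquid exhausts $\pas\E(j)$, so by \ref{part} the sum in \eqref{mu} vanishes. Hence
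\begin{equation}\label{wet}
\mu_\E=\h\llcorner\pas\E(N+1),\qquad\ps(\E)=\pw(\E)\qquad\text{if $\E$ is wet.}
\end{equation}
We write $\|a\|_1=\sum_h|a_h|$ for $a\in\R^M$, and $\|g\|_{C^1}=\sup|g|+\sup|\nabla g|$. The {\bf volume error} of an $M$-cluster $\E$ with respect to $w\in\R^M$ is
\[
\sigma(\E,w)=\sum_{h=1}^M\big||\E(h)|-w_h\big|.
\]

\subsection{Stretched competitors}
The Jacobian of a map $x\mapsto x+g(x)e_1$ is exactly $1+\pa_1g$. The changes of volume under such a map are therefore linear in $g$.

\begin{lemma}\label{stretch}
Given $w\in(0,\infty)^M$ and $K>0$, there are $\eta,C_0>0$, depending only on $n$, $w$ and $K$, with the following property. Let $\E$ be an $M$-cluster with $P(\E(h))\le K$ for $1\le h\le M$, and with $\sigma:=\sigma(\E,w)\le\eta$. Then there is a smooth diffeomorphism $f$ of $\rn$ such that
\[
|f(\E)|=w,\qquad\|f-\Id\|_{C^1}\le C_0\sigma,\qquad P(f(E))\le(1+C_0\sigma)P(E)
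\]
for every set $E$ of finite perimeter.
\end{lemma}

\begin{proof}
Let $b=\min_hw_h$ and $\delta=b/(4K)$. We require $\eta\le b/2$, so that $b/2\le|\E(j)|\le2\|w\|_1$ for $1\le j\le M$. Define
\[
u_j=1_{\E(j)}*\rho_\delta,\qquad A_{hj}=\int_{\E(h)}u_j,\qquad 1\le h,j\le M,
\]
and let $D$ be the diagonal matrix with entries $|\E(j)|$. The chambers are disjoint, so \ref{moll} gives, for each $j$,
\[
\sum_{h=1}^M|A_{hj}-D_{hj}|=\sum_{h=1}^M\Big|\int_{\E(h)}(u_j-1_{\E(j)})\Big|\le\delta K=\frac b4.
\]
Hence $\|Aa\|_1\ge\|Da\|_1-\frac b4\|a\|_1\ge\frac b4\|a\|_1$ for all $a\in\R^M$. It follows that the system
\[
Aa=w-|\E|
\]
has a solution $a$, and that $\|a\|_1\le4\sigma/b$.

The function $\kappa(x)=\int_0^\infty\rho_\delta(x-se_1)\,ds$ is smooth, it is bounded together with each of its derivatives, and $\pa_1\kappa=\rho_\delta$. Therefore $g=\sum_ja_j\,1_{\E(j)}*\kappa$ is smooth, and
\[
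\pa_1g=\sum_{j=1}^Ma_ju_j,\qquad\|g\|_{C^1}\le\|\kappa\|_{C^1}\sum_{j=1}^M|a_j|\,|\E(j)|\le C_1\sigma,
\]
where $C_1=8\|\kappa\|_{C^1}\|w\|_1/b$. We also require $\eta\le1/(2C_1)$. Then $|\nabla g|\le1/2$, so $f=\Id+g\,e_1$ is a smooth bi-Lipschitz diffeomorphism of $\rn$, and
\[
|f(\E(h))|=\int_{\E(h)}(1+\pa_1g)=|\E(h)|+(Aa)_h=w_h.
\]
Finally, ${\rm Lip}(f)^n\le(1+C_1\sigma)^n\le1+2^nC_1\sigma$. By \ref{diffeo} the lemma holds with $C_0=2^nC_1$.
\end{proof}

\subsection{Confined competitors}
Next we discard part of a cluster, paying a price $\Lambda$ for each unit of volume removed. If the part is chosen optimally, what remains can be moved into a fixed ball.

\begin{lemma}\label{confine}
Given $\Lambda,V>0$, there is $R=R(n,\Lambda,V)$ with the following property. If $\E$ is an $(N+1)$-cluster with volume $w$ and $\|w\|_1\le V$, then there is an $(N+1)$-cluster $\F\subset B_R$ such that $|\F(h)|\le w_h$ for $1\le h\le N+1$ and
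\begin{equation}\label{gain}
\ps(\F)+\Lambda\,\sigma(\F,w)\le\ps(\E).
\end{equation}
\end{lemma}

\begin{proof}
\noindent{\it Step one}: We minimize $\ps(\G)+\Lambda\sigma(\G,w)$ among the clusters $\G$ with $\G(h)\subset\E(h)$ for $1\le h\le N+1$. By \eqref{sum} and \ref{cpt}, a minimizing sequence has a subsequence converging in $L^1_{\rm loc}$. It converges in $L^1$, because its chambers lie in a fixed set of finite volume. By lower semicontinuity the limit $\G$ is a minimizer. Comparison with $\E$ shows that \eqref{gain} holds with $\G$ in place of $\F$.

\medskip

\noindent{\it Step two}: We prove a density estimate for $U=\bigcup_{h=1}^{N+1}\G(h)$. Let $S$ be the support of the measure $1_U\,dx$, so that $|U\setminus S|=0$. Fix $x\in S$ and put $B=B_r(x)$ and $m(r)=|U\cap B|$. The function $m$ is positive and locally Lipschitz on $(0,\infty)$, and $m'(r)=\h(U\cap\pa B)$ for almost every $r$.

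Let $\G\cap B$ and $\G\setminus B$ be the clusters with chambers $\G(h)\cap B$ and $\G(h)\setminus B$, $1\le h\le N+1$. Since $\ps(\G)=P(U)+\sum_{h=1}^NP(\G(h))$, summing \ref{cut} over $U,\G(1),\dots,\G(N)$ gives
\[
\ps(\G\cap B)+\ps(\G\setminus B)\le\ps(\G)+4m'(r)\qquad\text{for almost every }r.
\]
By minimality, $\ps(\G)\le\ps(\G\setminus B)+\Lambda m(r)$. Together with \ref{iso}, this yields
\[
m(r)^{\frac n{n+1}}\le P(U\cap B)\le\ps(\G\cap B)\le4m'(r)+\Lambda m(r).
\]
Define $r_0$ by $|B_{r_0}|=(2\Lambda)^{-n-1}$. On $(0,r_0)$ we have $\Lambda m\le\frac12m^{n/(n+1)}$, and so $(m^{1/(n+1)})'\ge1/(8n+8)$ almost everywhere. Integrating,
\begin{equation}\label{density}
|U\cap B_{r_0}(x)|\ge c:=\Big(\frac{r_0}{8n+8}\Big)^{n+1}\qquad\text{for every }x\in S.
\end{equation}

\medskip

\noindent{\it Step three}: We move $\G$ into a fixed ball. By \eqref{density}, a subset of $S$ whose points are at mutual distances at least $2r_0$ has at most $Q=\lceil V/c\rceil$ elements. The closed balls of radius $2r_0$ centered on a maximal such subset cover $S$. The connected components $T_1,\dots,T_q$ of their union are disjoint compact sets of diameter at most $L=4r_0Q$, and $q\le Q$. Choose $z_i$ so that $T_i+z_i$ contains the point $3iLe_1$. The sets $T_i+z_i$ are again disjoint, and they lie in $B_R$ for $R=(3Q+2)L$. Set
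\[
\F(h)=\bigcup_{i=1}^q\big((\G(h)\cap T_i)+z_i\big),\qquad1\le h\le N+1.
\]
Volume and perimeter are additive over sets at positive distance from each other. Applying this to $U$ and to each chamber gives $|\F|=|\G|$ and $\ps(\F)=\ps(\G)$.
\end{proof}

\subsection{Smoothed competitors}
The mollified characteristic functions of disjoint sets add up to at most one. Their superlevel sets at a height above $1/2$ therefore have disjoint closures, and we can fill the gap with liquid.

\begin{lemma}\label{smooth}
Let $\E$ be an $(N+1)$-cluster with volume $w\in(0,\infty)^{N+1}$. There are wet $N$-clusters $\E_k$, whose chambers have smooth boundaries, such that
\[
|\E_k|=w,\qquad\E_k\to\E,\qquad\pw(\E_k)\to\ps(\E).
\]
\end{lemma}

\begin{proof}
\noindent{\it Step one}: We choose the level. For $0\le h\le N$ and $0<t<1$, set
\[
u_{k,h}=1_{\E(h)}*\rho_{1/k},\qquad p_k(t)=\sum_{h=0}^NP(\{u_{k,h}>t\}).
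\]
By Chebyshev's inequality and \ref{moll},
\begin{equation}\label{cheb}
\big|\{u_{k,h}>t\}\Delta\E(h)\big|\le\frac{P(\E(h))}{k\min\{t,1-t\}}\to0\qquad\text{as }k\to\infty.
\end{equation}
Hence $\liminf_kp_k(t)\ge\ps(\E)$ for every $t$, by \ref{cpt} and \eqref{sum}. On the other hand $\int_0^1p_k\le\ps(\E)$ by \ref{moll}. Fatou's lemma now forces $\liminf_kp_k(t)=\ps(\E)$ for almost every $t$. By Sard's theorem we may fix such a $t\in(1/2,1)$ which is a regular value of every $u_{k,h}$. We pass to a subsequence along which $p_k(t)\to\ps(\E)$.

\medskip

\noindent{\it Step two}: We construct wet clusters. Define
\[
\G_k(h)=\{u_{k,h}>t\}\quad(0\le h\le N),\qquad\G_k(N+1)=\bigcap_{h=0}^N\{u_{k,h}<t\}.
\]
Since $\sum_{h=0}^Nu_{k,h}\le1$, wherever one of these functions is at least $t$, all the others are at most $1-t<t$. So the sets $\G_k(0),\dots,\G_k(N+1)$ are disjoint, and they cover $\rn$ except for the disjoint smooth hypersurfaces $\{u_{k,h}=t\}$. Near each of its points, $\{u_{k,h}=t\}$ has $\G_k(h)$ on one side and $\G_k(N+1)$ on the other. Thus $\pa\G_k(N+1)$ is smooth and is the disjoint union of $\pa\G_k(0),\dots,\pa\G_k(N)$. Together with \eqref{cheb}, this shows that for large $k$ the family $\G_k$ is a wet $N$-cluster with $\pw(\G_k)=p_k(t)$, and that $\G_k\to\E$.

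\medskip

\noindent{\it Step three}: We restore the volumes. We have $\sigma_k:=\sigma(\G_k,w)\to0$. For large $k$, Lemma \ref{stretch} with $K=\ps(\E)+1$ applies to $\G_k$ and gives a diffeomorphism $f_k$. The cluster $\E_k=f_k(\G_k)$ is again smooth and wet, has volume $w$, and satisfies
\[
\pw(\E_k)\le(1+C_0\sigma_k)\,p_k(t)\to\ps(\E).
\]
Since $\|f_k-\Id\|_{C^1}\to0$, we have $\zeta\circ f_k^{-1}\to\zeta$ in $L^1$ for every $\zeta\in C_c(\rn)$. The Jacobians of the $f_k$ are at most $2$, so by density the same holds for every $\zeta\in L^1(\rn)$. Therefore, for $1\le h\le N+1$,
\[
|\E_k(h)\Delta\E(h)|\le2|\G_k(h)\Delta\E(h)|+|f_k(\E(h))\Delta\E(h)|\to0.
\]
Finally, $\liminf_k\pw(\E_k)\ge\ps(\E)$ by \eqref{wet} and lower semicontinuity.
\end{proof}

\section{Existence of generalized minimizers and relaxation}\label{sec:existence}

We now prove Theorems \ref{existence}, \ref{relaxation} and \ref{limits}. In step one we solve the relaxed problem, choosing the price in Lemma \ref{confine} higher than the cost in Lemma \ref{stretch}. In step two we compare the two infima.

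\begin{proof}[Proof of Theorems \ref{existence} and \ref{relaxation}]
\noindent{\it Step one}: Let $w=(v,\e)$. Disjoint balls show that $\varphi_\e(v)<\infty$. Put $K=\varphi_\e(v)+1$, let $\eta$ and $C_0$ be the constants of Lemma \ref{stretch} for $w$ and $K$, and set
\begin{equation}\label{price}
\Lambda=C_0K+\frac K\eta.
\end{equation}
Take a minimizing sequence $\{\E_k\}$ for $\varphi_\e(v)$. Lemma \ref{confine} gives clusters $\F_k\subset B_R$, with $R$ independent of $k$, such that $\ps(\F_k)+\Lambda\sigma(\F_k,w)\le\ps(\E_k)$. By \eqref{sum} and \ref{cpt}, a subsequence converges to a cluster $\E\subset B_R$ with
\begin{equation}\label{limit}
\ps(\E)+\Lambda\sigma\le\varphi_\e(v),\qquad\sigma:=\sigma(\E,w).
\end{equation}
In particular $\sigma\le K/\Lambda\le\eta$, and every chamber of $\E$ has perimeter at most $\ps(\E)\le K$. Let $f$ be the diffeomorphism given by Lemma \ref{stretch}. The cluster $f(\E)$ has volume $w$ and exterior $f(\E(0))$, so by \eqref{sum}, \eqref{limit} and \eqref{price},
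\[
\varphi_\e(v)\le\ps(f(\E))\le\ps(\E)+C_0K\sigma\le\varphi_\e(v)-\frac K\eta\,\sigma.
\]
Hence $\sigma=0$. That is, $|\E|=(v,\e)$ and $\ps(\E)=\varphi_\e(v)$.

\medskip

\noindent{\it Step two}: By \eqref{wet} we have $\varphi_\e(v)\le\psi_\e(v)$. Lemma \ref{smooth} applied to $\E$ gives $\psi_\e(v)\le\ps(\E)=\varphi_\e(v)$. This proves both theorems.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}]
If $\E$ is a minimizer for $\varphi_\e(v)$, then the sequence of Lemma \ref{smooth} converges to $\E$, and it is minimizing for $\psi_\e(v)$ by Theorem \ref{relaxation}.

Conversely, let $\{\E_k\}$ be minimizing for $\psi_\e(v)$, with $\E_k\to\E$. Then $|\E|=(v,\e)$, and by \eqref{sum} and \ref{cpt},
\begin{equation}\label{open}
\mu_\E(\Omega)\le\liminf_{k\to\infty}\mu_{\E_k}(\Omega)\qquad\text{for every open }\Omega\subset\rn.
\end{equation}
Taking $\Omega=\rn$ and using \eqref{wet}, we find $\varphi_\e(v)\le\ps(\E)\le\psi_\e(v)=\varphi_\e(v)$. So $\E$ is a minimizer and $\mu_{\E_k}(\rn)\to\mu_\E(\rn)$. By the portmanteau theorem, \eqref{open} and the convergence of the masses imply $\mu_{\E_k}\stackrel*\rightharpoonup\mu_\E$. By \eqref{wet}, this is the stated convergence.
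\end{proof}

\section{Convergence to the dry problem}

The radius in Lemma \ref{confine} stays bounded as the liquid disappears. This lets us repeat the argument of Section \ref{sec:existence} with $\e\to0$.

\begin{proof}[Proof of Theorem \ref{dry}]
Put $K=\varphi_0(v)+1$, let $\eta$ and $C_0$ be the constants of Lemma \ref{stretch} for $M=N$, $w=v$ and $K$, and define $\Lambda$ by \eqref{price}.

\medskip

\noindent{\it Step one}: We prove the upper bound. With these constants, step one of Section \ref{sec:existence} applies to $\e=0$: the liquid chambers of the $\F_k$ and of their limit are null, and Lemma \ref{stretch} is used on the $N$ air chambers only. So $\varphi_0(v)$ has a bounded minimizer, which is Almgren's existence theorem. Adding a distant ball of liquid of volume $\e$ gives
\[
\varphi_\e(v)\le\varphi_0(v)+C(n)\,\e^{\frac n{n+1}}.
\]

\medskip

\noindent{\it Step two}: We prove the lower bound. Let $\ell=\liminf_{\e\to0^+}\varphi_\e(v)$, so that $\ell\le\varphi_0(v)$. Choose $\e_k\in(0,1)$ with $\e_k\to0$, and clusters $\E_k$ with $|\E_k|=(v,\e_k)$ and $\ps(\E_k)\to\ell$. Apply Lemma \ref{confine} with $V=\|v\|_1+1$. A subsequence of the resulting clusters converges to a cluster $\F$ with $|\F(N+1)|=0$ and
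\[
\ps(\F)+\Lambda\sigma\le\ell,\qquad\sigma:=\sigma(\F,(v,0)).
\]
As before, $\sigma\le\eta$ and $\ps(\F)\le K$. Lemma \ref{stretch}, applied to the air chambers of $\F$, gives
\[
\varphi_0(v)\le\ps(\F)+C_0K\sigma\le\ell.\qedhere
\]
\end{proof}

\end{document}
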